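\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\radop}{\operatorname{rad}_{\mathrm{op}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tbox}{{\rtimes}}
\newcommand{\ol}{\overline}

\title[The geometric criterion for $\ell$-h-minimality]{Hensel minimality: A short proof of the geometric criterion for $\ell$-h-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

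\begin{document}

\begin{abstract}
Vermeulen characterized $\ell$-h-minimality in equicharacteristic zero by the way definable functions in $\ell$ variables act on twisted boxes. We give a short proof of this theorem, starting from the definitions. Both sides of the equivalence turn out to be equivalent to a condition on functions of one variable which does not involve $\ell$. In particular, $1$-h-minimality and $\omega$-h-minimality are the same notion.
\end{abstract}

\maketitle

\section{Introduction}

O-minimality derives the tame geometry of the real field from a single condition on definable subsets of the line \cite{vdD}. For valued fields of characteristic zero, this role is played by Hensel minimality, which is due to Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR} and, in mixed characteristic, to these authors and Vermeulen \cite{CHRV}. See \cite{Cl} for a recent survey. One asks that each definable subset of the line be controlled by a finite set, whose definition does not use the leading terms that occur as parameters. Allowing $\ell$ parameters from a higher leading term structure $\RV_\lambda$ gives $\ell$-h-minimality, and allowing any number gives $\omega$-h-minimality.

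In \cite[Thm.\,2.9.1]{CHR}, $1$-h-minimality is characterized by properties of definable functions $K\to K$. The main theorem of \cite{V} does the same for every $\ell\geq 1$, by means of a condition (T$\ell$, D) on functions $K^\ell\to K$. Its proof builds on the case $\ell=1$, the Jacobian property and preparation of families. In one direction it passes to an $\RV$-expansion with algebraic Skolem functions. This requires the resplendency results of \cite{CHR}, together with a separate theorem that (T$\ell$, D) survives such expansions.

\subsection{Main results}
We prove Vermeulen's theorem without any of these tools. The argument uses compactness and the ultrametric inequality, and quotes no result on Hensel minimality.

We isolate a property (P), which says that $\rv_\lambda\circ g$ is $\lambda$-prepared for every definable $g:K\to K$. Both $\ell$-h-minimality and (T$\ell$, D) give (P) and (D) in a few lines. The main new step is that (P) and (D) already imply $\omega$-h-minimality. Indeed, if preparation fails at a point $x$, then the offending $\RV_\lambda$-parameters can be traded for leading terms of definable functions of $x$, and (P) says that these do not change when $x$ moves slightly. Finally, $\omega$-h-minimality gives (T$\ell$) by an induction which starts in dimension zero, so that dimension one needs no separate treatment.

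This proves more than the criterion: for $1\leq\ell\leq\omega$, all the notions of $\ell$-h-minimality coincide. Whether they do was asked in \cite[Question\,6.0.1]{V}, and we know of no earlier answer.

Several ingredients have earlier sources. The reformulation of preparation by types, the averaging in Lemma~\ref{lem:average}, the finiteness argument in Lemma~\ref{lem:parameters} and the implication from $1$-h-minimality to (D) follow \cite[Sec.\,2.4, Lem.\,2.5.3, 2.5.4, 2.8.1, 2.9.4]{CHR}. We include their short proofs. Slicing along the first coordinate in Lemma~\ref{lem:omega.to.T} is the strategy of \cite[Lem.\,2.5.1]{V}. Studying the image of a ball all of whose points have the same type goes back to \cite[Sec.\,5]{HK}. The way a point is chosen in Lemma~\ref{lem:choice} resembles the Tarski--Vaught argument in \cite[Sec.\,3]{BWH}.

\subsection{Outline}
Section~\ref{sec:criterion} contains the definitions, the theorem and its proof. Section~\ref{sec:further} records some consequences and a question that remains.

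\section{The criterion for $\ell$-h-minimality}\label{sec:criterion}

\subsection{Definitions and setting}

Fix a theory $\cT$ of non-trivially valued fields of equicharacteristic zero, in a language $\cL\supset\{+,\cdot,\cO\}$. For a model $K$, the valuation is written multiplicatively as $|\cdot|:K\to\Gamma_K=\Gamma_K^\times\cup\{0\}$. A \emph{ball} is an open ball $B_{<\gamma}(a)$ or a closed ball $B_{\leq\gamma}(a)$ in $K$, with $\gamma\in\Gamma_K^\times$. A \emph{disc} is an open ball or a singleton. We write $\radop D$ for the radius of a disc $D$, singletons having radius $0$. Two discs which meet are nested, and they are equal if they have the same radius.

The letter $\lambda$ always denotes an element of $\Gamma_K^\times$ with $\lambda\leq 1$. Let
\[
\rv_\lambda:K\to\RV_\lambda=\big(K^\times/B_{<\lambda}(1)\big)\cup\{0\}
\]
be the natural map. Its fibre through $x$ is the disc of radius $\lambda|x|$ around $x$. The index is dropped when $\lambda=1$. A ball is \emph{$\lambda$-next to $c\in K$} if it has the form $c+\rv_\lambda^{-1}(\xi)$ with $\xi\neq0$.

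A finite non-empty set $C\subset K$ \emph{$\lambda$-prepares} $X\subset K$ if membership of $x$ in $X$ is determined by $(\rv_\lambda(x-c))_{c\in C}$. In that case each $z\in X\setminus C$ lies in a ball contained in $X$ which is $\lambda$-next to a point of $C$, namely to a point closest to $z$.

\begin{defn}[\cite{CHR}]
Let $\ell\geq0$ be an integer or $\omega$. The theory $\cT$ is \emph{$\ell$-h-minimal} if for every model $K$, every $\lambda$, every $A\subset K$ and every $A'\subset\RV_\lambda$ with $\#A'\leq\ell$, each $(A\cup\RV\cup A')$-definable subset of $K$ is $\lambda$-prepared by a finite $A$-definable set.
\end{defn}

\begin{defn}[{\cite[Def.\,2.2.1]{V}}]
Given a tuple $c$ of functions $c_i:K^{i-1}\to K$, for $1\leq i\leq n$, and $r\in\RV_\lambda^n$, the \emph{$\lambda$-twisted box} with center $c$ and value $r$ is
\[
\tbox_\lambda(c,r)=\{x\in K^n\mid \rv_\lambda(x_i-c_i(x_1,\dots,x_{i-1}))=r_i\text{ for all }i\}.
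\]
For $\lambda=1$ we write $\tbox(c,r)$ and call it a \emph{twisted box}.

Let $A\subset K\cup\RV$. An $A$-definable \emph{decomposition} of $K^n$ is an $A$-definable map $\chi:K^n\to\RV^k$, together with an $A$-definable family of centers $(c_\xi)_{\xi\in\RV^k}$, such that each non-empty fibre $\chi^{-1}(\xi)$ is a twisted box $\tbox(c_\xi,r)$. These fibres are the twisted boxes of $\chi$. The $\lambda$-twisted boxes of $\chi$ inside this fibre are the sets $\tbox_\lambda(c_\xi,r')$, where $r'\in\RV_\lambda^n$ lifts $r$.
\end{defn}

In \cite{V} the centers are given on the projections of the box. We have extended them by zero.

\subsection{Statement of the criterion}

\begin{defn}[{\cite[Def.\,2.2.2]{V}}]
The theory $\cT$ satisfies (T$\ell$, D) if the following hold for every model $K$ and every $A\subset K\cup\RV$.
\begin{itemize}
\item[(T$\ell$)] Given $A$-definable maps $f:K^\ell\to K$ and $\psi:K^\ell\to\RV^{k'}$, there is an $A$-definable decomposition $\chi$ of $K^\ell$ such that, for each twisted box $F$ of $\chi$,
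\begin{enumerate}
\item $\psi$ is constant on $F$,
\item $f(F)$ is a disc, and
\item for all $\lambda$ and each $\lambda$-twisted box $G\subset F$ of $\chi$, the set $f(G)$ is a disc of radius $\lambda\radop f(F)$.
\end{enumerate}
\item[(D)] Each $A$-definable map $f:K\to K$ has only finitely many infinite fibres.
\end{itemize}
\end{defn}

The equivalence of (1) and (2) below is \cite[Thm.\,2.2.3]{V}.

\begin{thm}\label{thm:main}
Let $\cT$ be a theory of valued fields of equicharacteristic zero, in a language expanding that of valued fields. For every integer $\ell\geq1$, the following are equivalent.
\begin{enumerate}
\item $\cT$ is $\ell$-h-minimal.
\item $\cT$ satisfies \textup{(T$\ell$, D)}.
\item $\cT$ is $\omega$-h-minimal.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:to.P}, each of (1) and (2) implies (D) and the property (P) of Definition~\ref{defn:P}. These two properties imply (3) by Lemma~\ref{lem:P.to.omega}. Trivially (3) implies (1), and (3) implies (2) by Lemma~\ref{lem:omega.to.T}.
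\end{proof}

\subsection{Working in a saturated model}

The conditions above involve finitely many parameters at a time. They descend to elementary substructures, because it is a first order statement that a given finite set or decomposition does its job. So from now on we work in one $(|\cL|+\aleph_0)^+$-saturated model $K$, and $A$ ranges over the finite subsets of $K\cup\RV$.

We write $Ax$ for $A\cup\{x\}$, and $\ol A$ for the union of all finite $A$-definable subsets of $K$. This is a subfield of $K$ of cardinality at most $|\cL|+\aleph_0$. We say \emph{$(A,\lambda)$-definable} for definable over $A\cup\RV\cup\RV_\lambda$. Thus $(A,1)$-definable means definable over $A\cup\RV$, and such definitions may use any element of $\Gamma_K$. Put
\[
x\sim_{A,\lambda}x'\quad\Longleftrightarrow\quad \rv_\lambda(x-c)=\rv_\lambda(x'-c)\text{ for all }c\in\ol A.
\]
For $x\neq x'$, this says that $|x-x'|<\lambda|x-c|$ for all $c\in\ol A$. If a ball $B$ is disjoint from $\ol A$, then it lies in one $\sim_{A,1}$-class. If moreover $B$ is open, then each open ball of radius $\lambda\radop B$ inside $B$ lies in one $\sim_{A,\lambda}$-class.

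By saturation, a definable subset of $K$ is $\lambda$-prepared by a finite $A$-definable set if and only if it is a union of $\sim_{A,\lambda}$-classes. So $\omega$-h-minimality means that the following holds for all $\lambda$.
\begin{itemize}
\item[(H$_\lambda$)] For all $A$, each $(A,\lambda)$-definable subset of $K$ is a union of $\sim_{A,\lambda}$-classes.
\end{itemize}
Next, let $f:K\to K$ be $A$-definable. The set of $b$ with $f^{-1}(b)$ infinite is an intersection of $A$-definable sets, so by saturation it is finite if and only if it lies in $\ol A$. Hence (D) can be restated as follows.
\begin{itemize}
\item[(D$'$)] If $f:K\to K$ is $A$-definable and $b\notin\ol A$, then $f^{-1}(b)$ is finite.
\end{itemize}

\begin{defn}\label{defn:P}
Property (P) holds if, for all $A$ and $\lambda$ and each $(A,1)$-definable $g:K\to K$,
\[
x\sim_{A,\lambda}x'\quad\Longrightarrow\quad\rv_\lambda(g(x))=\rv_\lambda(g(x')).
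\]
\end{defn}

\begin{remark}\label{rem:H1}
Applied to characteristic functions, (P) gives (H$_1$). In turn, (H$_1$) has two consequences for an $(A,1)$-definable set $X\subset K$.
\begin{itemize}
\item[(i)] If $X$ meets a ball disjoint from $\ol A$, then it contains that ball.
\item[(ii)] Each $z\in X\setminus\ol A$ lies in a ball contained in $X$ which is $1$-next to a point of $\ol A$.
\end{itemize}
\end{remark}

\subsection{Two lemmas on finite sets}

\begin{lem}\label{lem:average}
Let $C\subset K$ be finite, non-empty and $A$-definable. There is an $A$-definable decomposition of $K$ in which each twisted box is a singleton or an open ball disjoint from $C$.
\end{lem}

\begin{proof}
Non-zero integers have norm $1$, so a ball contains the average of each of its finite non-empty subsets. Start from the partition of $K$ with one piece. In each round, treat every infinite piece $Q$ that meets $C$ as follows. Let $m\in Q$ be the average of $Q\cap C$, and split $Q$ into the fibres of $x\mapsto\rv(x-m)$. These are $\{m\}$ and some balls $1$-next to $m$. Each of these balls misses $m$, so it contains fewer points of $C$ than $Q$ does.

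After $\#C$ rounds, no infinite piece meets $C$. Let $\chi(x)$ be the list of values $\rv(x-m)$ met by $x$, padded with zeros to length $\#C$. This list determines, definably over $A$, the successive pieces containing $x$ and the corresponding averages. The last piece is the fibre of $\chi$, and the last average is its center.
\end{proof}

\begin{lem}\label{lem:parameters}
Assume \textup{(D)}.
\begin{enumerate}
\item An element of $K$ lies in $\ol A$ if and only if it is $(A,1)$-definable. In particular, each element of $\ol{Ax}$ equals $g(x)$ for some $(A,1)$-definable $g:K\to K$.
\item If $h:K\to K$ is $(A,1)$-definable and $x\notin\ol A$, then $h^{-1}(x)\subset\ol{Ax}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta\in\RV$ and let $C\subset K$ be finite and $A\eta$-definable. Each coefficient of $\prod_{c\in C}(T-c)$ equals $e(\eta)$ for some $A$-definable $e:\RV\to K$. All fibres of $\rv$ but one are infinite, so (D) for $e\circ\rv$ shows that $e$ has finite image. Hence the coefficients lie in $\ol A$, and so do the elements of $C$.

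Thus adding parameters from $\RV$ changes neither $\ol A$ nor $\ol{Ax}$. This gives the ``if'' part of (1). It also reduces (2) to the case where $h$ is $A$-definable, which is (D$'$). Finally, for $b\in\ol A$, Lemma~\ref{lem:average} exhibits $\{b\}$ as a fibre of an $A$-definable map $K\to\RV^k$, so $b$ is $(A,1)$-definable.
\end{proof}

\subsection{From either condition to (P) and (D)}

\begin{lem}\label{lem:to.P}
Let $\ell\geq1$. If $\cT$ is $\ell$-h-minimal or satisfies \textup{(T$\ell$, D)}, then \textup{(P)} and \textup{(D)} hold.
\end{lem}

\begin{proof}
Let $g:K\to K$ be $(A,1)$-definable and let $x\sim_{A,\lambda}x'$.

Suppose that $\cT$ is $\ell$-h-minimal. The fibre of $\rv_\lambda\circ g$ through $x$ is defined over $A\cup\RV$ and one element of $\RV_\lambda$, so it contains $x'$. This is (P). For (D$'$), let $f$ be $A$-definable with $f^{-1}(b)$ infinite. This fibre is prepared by a finite set, so it contains a ball. It therefore contains $\rv_\mu^{-1}(\xi)$ for some small $\mu$ and some $\xi\in\RV_\mu$. Then $\{b\}=f(\rv_\mu^{-1}(\xi))$ is $\mu$-prepared by a finite $A$-definable set. As $\{b\}$ contains no ball, $b$ belongs to that set.

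Suppose now that $\cT$ satisfies (T$\ell$, D). Apply (T$\ell$) to $f(y)=g(y_1)$ and $\psi=\rv\circ f$. Let $G\subset F$ be the $\lambda$-twisted box and the twisted box through $(x,0,\dots,0)$. Their first center $c_1$ is $(A,1)$-definable, so $c_1\in\ol A$ by Lemma~\ref{lem:parameters}. Hence $\rv_\lambda(x'-c_1)=\rv_\lambda(x-c_1)$, so $x'$ is the first coordinate of a point of $G$, and $g(x')\in f(G)$. Since $\rv$ is constant on the disc $f(F)$, its radius is at most $|g(x)|$. So $f(G)$ is a disc around $g(x)$ of radius at most $\lambda|g(x)|$, and $\rv_\lambda$ is constant on it. This is (P).
\end{proof}

\subsection{From (P) and (D) to $\omega$-h-minimality}

The next lemma is a weak form of definable choice over a point $x$. We may add parameters, but they must not bring $\ol A$ any closer to $x$.

\begin{lem}\label{lem:choice}
Assume \textup{(P)} and \textup{(D)}. Let $N$ be a ball disjoint from $\ol A$, let $x\in N$, and let $Z\subset K^n$ be non-empty and $(Ax,1)$-definable. Then there is a finite $A'\supset A$ such that $N$ is disjoint from $\ol{A'}$ and $Z$ has a point with all coordinates in $\ol{A'x}$.
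\end{lem}

\begin{proof}
By Lemma~\ref{lem:parameters}(1), the fibre of $Z$ over an element of $\ol{A'x}$ is $(A'x,1)$-definable. So we can choose the coordinates one after another, and may assume that $n=1$.

If $Z$ meets $\ol{Ax}$, take $A'=A$. Otherwise, Remark~\ref{rem:H1}(ii) gives $c+U\subset Z$, where $c\in\ol{Ax}$ and $U$ is a fibre of $\rv$. As $\ol{Ax}$ is a field, it is disjoint from $U$. Pick $u\in U$ and put $A'=Au$. Then $c+u\in Z\cap\ol{A'x}$.

Suppose that $N$ contains an element of $\ol{Au}$, and write it as $h(u)$ with $h$ an $(A,1)$-definable function. The set $h(U)$ is $(A,1)$-definable and meets $N$, so it contains $x$ by Remark~\ref{rem:H1}(i). But $h^{-1}(x)\subset\ol{Ax}$ by Lemma~\ref{lem:parameters}(2). So $U$ meets $\ol{Ax}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:P.to.omega}
Properties \textup{(P)} and \textup{(D)} imply $\omega$-h-minimality.
\end{lem}

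\begin{proof}
Suppose that (H$_\lambda$) fails. Then there are an $(A,\lambda)$-definable $X\subset K$ and points $x\sim_{A,\lambda}x'$ with $x\in X$ and $x'\notin X$. Put
\[
\delta=|x-x'|,\qquad B=B_{\leq\delta}(x),\qquad N=B_{\leq\delta/\lambda}(x).
\]
Then $B\subset N$, and $N$ is disjoint from $\ol A$.

Replacing the $\RV_\lambda$-parameters of $X$ by representatives, we see that $X$ belongs to an $(A,1)$-definable family $(X_y)_{y\in K^n}$ in which $X_y$ depends only on $(\rv_\lambda(y_i))_i$. The set
\[
Z=\{y\in K^n\mid x\in X_y\text{ and }B\not\subset X_y\}
\]
is non-empty and $(Ax,1)$-definable. By Lemmas~\ref{lem:choice} and~\ref{lem:parameters}(1), there are a finite $A'\supset A$ with $N\cap\ol{A'}=\emptyset$ and an $(A',1)$-definable map $g:K\to K^n$ with $g(x)\in Z$.

Let $z\in B$. The set $\{w\in K\mid w\in X_{g(w)}\}$ is $(A',1)$-definable and contains $x$, so it contains $N$ by Remark~\ref{rem:H1}(i). Hence $z\in X_{g(z)}$. Also $|z-x|\leq\delta<\lambda|x-c|$ for all $c\in\ol{A'}$, so $z\sim_{A',\lambda}x$. By (P) for the coordinates of $g$, we get $X_{g(z)}=X_{g(x)}$. We have shown that $B\subset X_{g(x)}$, which contradicts $g(x)\in Z$.
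\end{proof}

\subsection{From $\omega$-h-minimality to (T$\ell$, D)}

We decompose each slice $\{x\}\times K^{\ell-1}$ by induction. As $x$ runs over a ball which is disjoint from $\ol A$, the images of corresponding twisted boxes all behave alike. Either they coincide, or together they fill a ball $1$-next to a point of $\ol A$.

\begin{lem}\label{lem:omega.to.T}
If $\cT$ is $\omega$-h-minimal, then it satisfies \textup{(T$\ell$, D)} for all $\ell$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:to.P} we have (P) and (D), so Remark~\ref{rem:H1} and Lemma~\ref{lem:parameters} apply. We prove (T$\ell$) by induction. For $\ell=0$ the space $K^0$ is a point, and there is nothing to show. Let $\ell\geq1$ and let $f,\psi$ be $A$-definable.

\smallskip
\textbf{Step 1: reduction to one ball.}
For $x\in K$, put $f_x=f(x,\cdot)$ and $\psi_x=\psi(x,\cdot)$. By induction, some $Ax$-definable decomposition $\chi_x$ of $K^{\ell-1}$ witnesses (T$(\ell-1)$) for $f_x$ and $\psi_x$. By compactness, we may assume that the maps $\chi_x:K^{\ell-1}\to\RV^k$ and their centers $c_{x,\xi}$ form $A$-definable families.

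Call an open ball $B\subset K$ \emph{good} if the following hold for each $\xi\in\RV^k$ for which the set
\[
F=\{(x,y)\mid x\in B,\ \chi_x(y)=\xi\}
\]
is non-empty.
\begin{itemize}
\item[(a)] There is a single $r$ with $\chi_x^{-1}(\xi)=\tbox(c_{x,\xi},r)$ for all $x\in B$, and $\psi$ is constant on $F$.
\item[(b)] The set $f(F)$ is a disc.
\item[(c)] For all $\lambda$, each open ball $B'\subset B$ of radius $\lambda\radop B$ and each lift $r'\in\RV_\lambda^{\ell-1}$ of $r$, the image under $f$ of
\[
G=\{(x,y)\mid x\in B',\ y\in\tbox_\lambda(c_{x,\xi},r')\}
\]
is a disc of radius $\lambda\radop f(F)$.
\end{itemize}

It suffices to show that every open ball disjoint from $\ol A$ is good. Indeed, goodness of $B_{<\gamma}(b)$ is an $A$-definable condition on $(b,\gamma)$. So saturation then gives a finite non-empty $A$-definable set $C$ such that all open balls disjoint from $C$ are good. Let $\theta$ be the decomposition of $K$ which Lemma~\ref{lem:average} attaches to $C$. Put $\chi(x,y)=(\theta(x),\chi_x(y))$, taking as center that of $\theta$ followed by that of $\chi_x$. Over a singleton $\{x\}$ of $\theta$, the twisted and $\lambda$-twisted boxes of $\chi$ are those of $\chi_x$. Over an open ball of $\theta$, they are the sets $F$ and $G$ above. So $\chi$ is a decomposition witnessing (T$\ell$).

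\smallskip
\textbf{Step 2: making the ball definable.}
Let $B=B_{<\gamma}(b)$ be disjoint from $\ol A$. We may assume that $B$ is $1$-next to a point of $\ol A$. This is already so if $N=B_{\leq\gamma}(b)$ meets $\ol A$. If not, then by Remark~\ref{rem:H1}(i) the open balls of radius $\gamma$ in $N$ are all good or all not good. There are infinitely many of them, as the residue field is infinite, so by saturation one of them is disjoint from $\ol{Ab}$. That ball is $1$-next to $b$. We replace $B$ by it, and $A$ by $Ab$.

By Lemma~\ref{lem:parameters}(1), the sets $B$ and $F$ are now $(A,1)$-definable, and the sets $B'$ and $G$ in (c) are $(A,\lambda)$-definable.

\smallskip
\textbf{Step 3: the image of $F$.}
Fix $\xi$ with $F\neq\emptyset$, and put $F_x=\chi_x^{-1}(\xi)$ and $D_x=f_x(F_x)$. By Remark~\ref{rem:H1}(i), an $(A,1)$-definable condition which holds at one $x\in B$ holds at all of them. So $F_x$ is non-empty for all $x\in B$. Likewise, the value $r$ of $F_x$, the constant value of $\psi_x$ on $F_x$, and the radius $\rho$ of the disc $D_x$ do not depend on $x\in B$. This proves (a). Consider the $(A,1)$-definable set
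\[
D=f(F)=\bigcup_{x\in B}D_x.
\]

\emph{Case 1: $D$ contains some $d\in\ol A$.} Then one $D_x$ contains $d$, so all of them do. Having the same radius, they are all equal to $D$.

\emph{Case 2: $D$ is disjoint from $\ol A$.} Fix $x_0\in B$. By Remark~\ref{rem:H1}(ii), there is a ball $E\subset D$ which meets $D_{x_0}$ and is $1$-next to some $d\in\ol A$. Since $d\notin D_{x_0}$, we have $D_{x_0}\subset E$. As $E$ is $(A,1)$-definable, $D_x\subset E$ for all $x\in B$. So $D=E$.

In both cases $D$ is a disc, which proves (b). Its radius $\sigma$ satisfies $\sigma\geq\rho$, and $|z-d|\leq\sigma$ for all $z\in D$.

\smallskip
\textbf{Step 4: the image of $G$.}
Take $\lambda$, $B'$ and $r'$ as in (c), and put $G_x=\tbox_\lambda(c_{x,\xi},r')$. By the choice of $\chi_x$, the set $f_x(G_x)$ is a disc of radius $\lambda\rho$ for each $x\in B'$. Fix $x_1\in B'$ and $z\in f_{x_1}(G_{x_1})$. Let $E'\subset D$ be the disc of radius $\lambda\sigma$ around $z$, so that $f_{x_1}(G_{x_1})\subset E'$. We show that $f(G)=E'$.

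Since $|z-d|\leq\sigma$, the set $E'$ is the unique disc of radius $\lambda\sigma$ containing $d+\rv_\lambda^{-1}(\rv_\lambda(z-d))$. So $E'$ is $(A,\lambda)$-definable, and hence so is the condition $f_x(G_x)\subset E'$ on $x$. This condition holds at $x_1$, and $B'$ lies in one $\sim_{A,\lambda}$-class. By (H$_\lambda$) it holds on all of $B'$, which means that $f(G)\subset E'$.

In Case 1 we have $\sigma=\rho$, so already $f_{x_1}(G_{x_1})=E'$. In Case 2 the open ball $D$ is disjoint from $\ol A$, so $E'$ lies in one $\sim_{A,\lambda}$-class. The $(A,\lambda)$-definable set $f(G)$ meets $E'$, so it contains $E'$ by (H$_\lambda$). This proves (c).
\end{proof}

\section{Consequences and a further question}\label{sec:further}

Condition (3) of Theorem~\ref{thm:main} does not mention $\ell$. So results known at one end of the hierarchy now hold throughout. For instance, we recover \cite[Thm.\,2.2.5]{V} for $\ell\geq1$ and \cite[Thm.\,3.1.1]{V}, and we obtain further examples of $\omega$-h-minimal theories.

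\begin{cor}
In equicharacteristic zero, the following hold.
\begin{enumerate}
\item The notions of $\ell$-h-minimality for $1\leq\ell\leq\omega$ are all equivalent.
\item They are preserved by adding predicates on powers of $\RV$, and by passing to a non-trivial coarsening of the valuation, with a predicate for its valuation ring.
\item If $T$ is a power-bounded o-minimal theory of real closed fields, then $T$-convex valued fields are $\omega$-h-minimal.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is contained in Theorem~\ref{thm:main}. Both operations in (2) preserve $\omega$-h-minimality, by \cite[Thm.\,4.1.19 and Sec.\,4.2]{CHR}. The fields in (3) are $1$-h-minimal, by \cite[Thm.\,6.3.4]{CHR}. Now apply (1).
\end{proof}

Our argument does not settle the part of \cite[Question\,6.0.1]{V} which asks whether $0$-h-minimality implies $1$-h-minimality. By Lemmas~\ref{lem:to.P} and~\ref{lem:P.to.omega}, that part can be put as follows.

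\begin{question}
Does $0$-h-minimality imply (P) and (D)?
\end{question}

\begin{thebibliography}{9}

\bibitem{BWH}
D.~Bradley-Williams and I.~Halupczok, \emph{Spherically complete models of Hensel minimal valued fields}, arXiv:2109.08619.

\bibitem{Cl}
R.~Cluckers, \emph{From cell decomposition to motivic integration, Hensel minimality, and point counting}, arXiv:2610.09852.

\bibitem{CHR}
R.~Cluckers, I.~Halupczok, and S.~Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022), e11.

\bibitem{CHRV}
R.~Cluckers, I.~Halupczok, S.~Rideau-Kikuchi, and F.~Vermeulen, \emph{Hensel minimality II: Mixed characteristic and a diophantine application}, Forum Math. Sigma \textbf{11} (2023), e89.

\bibitem{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser., vol.~248, Cambridge University Press, 1998.

\bibitem{HK}
E.~Hrushovski and D.~Kazhdan, \emph{Integration in valued fields}, Algebraic geometry and number theory, Progr. Math., vol.~253, Birkh\"auser, 2006, pp.~261--405.

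\bibitem{V}
F.~Vermeulen, \emph{Hensel minimality: Geometric criteria for $\ell$-h-minimality}, arXiv:2204.04158.

\end{thebibliography}

\end{document}
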